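\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\aS}{\widetilde{S}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\eps}{\varepsilon}

\title{A Stanley inequality for affine permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the position of an element in a random linear extension of an \emph{affine poset} has a log-concave distribution. This extends Stanley's inequality from convex subsets of $S_n$ to finite convex subsets of the affine symmetric group, and we obtain it in a sharp quadratic form. Equivalently, the alcoves of any alcoved polytope of type A, counted by the sum of the integer parts of their coordinates, form a log-concave sequence. The proof identifies these numbers with mixed volumes of consecutive slices. It applies to every polytope with a linear function that is integral on vertices and nonconstant on edges, generalizing a theorem of Gao and Yuan on zonotopes.
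\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we extend Stanley's log-concavity theorem for linear extensions to periodic partial orders on $\bZ$. As in the finite case, the inequality comes from mixed volumes. The finite case needs only two polytopes, taken with varying multiplicities. The affine case needs all the integer slices of one polytope, and the key step is a quadratic relation between neighboring slices.

The two settings are compared below:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Ground set & Group & Polytope & Mixed volume\\
\hline
$\{1,\ldots,n\}$ & $S_n$ & order polytope & $\MV(K,\ldots,K,L,\ldots,L)$\\
\hline
$\bZ$ & $\aS_n$ & alcoved polytope $P$ & $\MV(P_{d+1},P_{d+2},\ldots,P_{d+n-2})$\\
\hline
\end{tabular}
\end{center}
The rest of the introduction goes through the two rows in turn and states the results.

\subsection{Stanley's inequality}

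Let $\prec$ be a partial order on $\{1,\ldots,n\}$. A \textbf{linear extension} is a permutation $w\in S_n$ such that $w(i)<w(j)$ whenever $i\prec j$. Fix an element $x$, and let $N_d$ be the number of linear extensions with $w(x)=d$. Stanley \cite{Stanley} deduced from the Alexandrov--Fenchel inequality that
\begin{equation}\label{eq: Stanley}
N_d^2\ge N_{d-1}N_{d+1}.
\end{equation}
This settled a conjecture of Chung, Fishburn and Graham \cite{CFG}, which in turn strengthened a unimodality conjecture of Rivest.

Kahn and Saks \cite{KS} adapted the argument to the difference of two positions. Shenfeld and van Handel \cite{SvH} determined when equality holds in \eqref{eq: Stanley}, and found in particular that equality with $N_d>0$ forces $N_{d-1}=N_d=N_{d+1}$. Chan and Pak \cite{CP} gave a linear algebraic proof and a weighted version. All of these results concern finite posets; see \cite{CPsurvey} for a survey.

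\subsection{Affine posets}

The \textbf{affine symmetric group} $\aS_n$ consists of the bijections $w:\bZ\to\bZ$ with
\[
w(i+n)=w(i)+n\ \text{ for all } i,\qquad w(1)+\cdots+w(n)=\binom{n+1}{2}.
\]
The corresponding notion of a poset was introduced by Galashin \cite{Galashin}.

\begin{defn}
An \textbf{affine poset} of order $n$ is a strict partial order $\prec$ on $\bZ$ such that:
\begin{itemize}
\item $i\prec i+n$ for all $i$,
\item $i\prec j$ if and only if $i+n\prec j+n$, and
\item for all $i,j$ there is an integer $k$ with $i\prec j+kn$.
\end{itemize}
Its set of linear extensions is $\cL(\prec)=\{w\in\aS_n : w(i)<w(j)\text{ whenever } i\prec j\}$.
\end{defn}

The third condition makes $\cL(\prec)$ finite. A subset of $\aS_n$ is \textbf{convex} if it is an intersection of half-spaces $\{w: w(i)<w(j)\}$, and convex subsets are the usual substitute for posets in a Coxeter group, see for instance \cite{GaetzGao}. Every finite nonempty convex set $C$ is of the form $\cL(\prec)$, where $i\prec j$ means that $w(i)<w(j)$ for all $w\in C$.

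\begin{problem}\label{prob: main}
Does Stanley's inequality hold for affine posets?
\end{problem}

We know of no earlier answer to this question. Stanley's construction gives a sequence of only $n$ mixed volumes, whereas $w(x)$ can take arbitrarily many values on $\cL(\prec)$ for fixed $n$. We will prove a stronger inequality, of a form that appears in the work of Berget, Spink and Tseng \cite[Theorem 11.1]{BST} on $h$-vectors of matroids.

\begin{defn}\label{def: rank}
Let $r\ge 2$. A finitely supported sequence $(N_d)_{d\in\bZ}$ of nonnegative real numbers is \textbf{log-concave of rank $r$} if its support is an interval and
\begin{equation}\label{eq: rank r}
(r-1)\left(N_d^2-N_{d-1}N_{d+1}\right)\ \ge\ (N_d-N_{d-1})(N_{d+1}-N_d)\qquad\text{for all } d.
\end{equation}
\end{defn}

Our main result answers Problem \ref{prob: main}.

\begin{thm}\label{thm: main}
Let $\prec$ be an affine poset of order $n\ge 3$, let $x\in\bZ$, and let $N_d$ be the number of $w\in\cL(\prec)$ with $w(x)=d$.
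\begin{enumerate}[(a)]
\item The sequence $(N_d)$ is log-concave of rank $n-1$.
\item We have $N_d^2\ge N_{d-1}N_{d+1}$ for all $d$. If $N_d>0$, then equality holds if and only if $N_{d-1}=N_d=N_{d+1}$.
\end{enumerate}
\end{thm}

\begin{rmk}
A poset on $\{1,\ldots,n\}$ becomes an affine poset if we extend it periodically and set $i\prec j+n$ for all $1\le i,j\le n$. Its linear extensions do not change. Part (b) therefore contains \eqref{eq: Stanley}, together with the consequence of \cite{SvH} quoted above.

The rank in part (a) cannot be lowered, even for finite posets. Suppose the only relations put $x$ above $n-2$ of the other elements. The nonzero terms are then $N_{n-1}=(n-2)!$ and $N_n=(n-1)!$, and for $r=d=n-1$ the two sides of \eqref{eq: rank r} are equal and positive.
\end{rmk}

\subsection{Alcoves and slices}

The hyperplanes $y_i\in\bZ$ and $y_i-y_j\in\bZ$ cut $\bR^r$ into open simplices called \textbf{alcoves}. An $r$-dimensional polytope bounded by such hyperplanes is \textbf{alcoved}, in the terminology of Lam and Postnikov \cite{LP}. We call the value of $\lfloor y_1\rfloor+\cdots+\lfloor y_r\rfloor$ on an alcove its \textbf{level}. The geometric form of Theorem \ref{thm: main} is as follows.

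\begin{thm}\label{thm: alcoves}
Let $P\subset\bR^r$ be an alcoved polytope, $r\ge 2$. The numbers $N_d(P)$ of alcoves of level $d$ in $P$ form a log-concave sequence of rank $r$.
\end{thm}

\begin{rmk}
Alcoves cannot be replaced by lattice points. The triangle $0\le y_1\le y_2\le 2$ has $1,1,2,1,1$ lattice points with coordinate sum $0,\ldots,4$, while it has $1,2,1$ alcoves of level $0,1,2$.
\end{rmk}

We deduce Theorem \ref{thm: alcoves} from a statement about more general polytopes.

\begin{defn}
Let $P\subset\bR^r$ be an $r$-dimensional convex polytope. A linear function $h:\bR^r\to\bR$ is \textbf{admissible} for $P$ if it takes integer values at the vertices of $P$ and is not constant on any edge of $P$.
\end{defn}

For $r\ge 2$, a linear change of coordinates that preserves volume makes $h$ the last coordinate. The slices $P_y=P\cap\{h=y\}$ then become polytopes in $\bR^{r-1}$, and we write $\MV$ for the mixed volume there.

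\begin{thm}\label{thm: polytopes}
Let $r\ge 2$, and let $h$ be admissible for $P\subset\bR^r$, with $h(P)=[a,b]$. Set
\[
V_d=\MV(P_{d+1},P_{d+2},\ldots,P_{d+r-1})\qquad\text{for } a\le d\le b-r,
\]
and $V_d=0$ for all other integers $d$.
\begin{enumerate}[(a)]
\item For all real $\eps\neq 0$ we have
\begin{equation}\label{eq: Laplace}
\int_P e^{\eps h(p)}\,dp=\left(\frac{e^{\eps}-1}{\eps}\right)^{r}\sum_{d}V_d\,e^{\eps d}.
\end{equation}
\item We have $V_d>0$ for $a\le d\le b-r$, and the sequence $(V_d)$ is log-concave of rank $r$.
\end{enumerate}
\end{thm}

The closest earlier result is due to Gao and Yuan \cite{GY}. They treated zonotopes whose generators all have $h=1$, where $\sum_d V_dq^d$ is the external semi-activity polynomial of a flat arrangement. Their argument uses the fact that the slices of such a zonotope are projections of hypersimplices. The idea of applying the Alexandrov--Fenchel inequality at the two ends of a run of consecutive classes comes from \cite{BST} and \cite{GY}, and we use it in the same way.

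The new ingredient is Proposition \ref{prop: relation}. It shows that the slices of an \emph{arbitrary} polytope with an admissible function satisfy
\[
x_j(x_{j-1}-2x_j+x_{j+1})=0
\]
inside mixed volumes, where $x_j$ stands for $P_j$. For hypersimplices these are the relations found by Klyachko \cite{Klyachko} in the cohomology of the permutohedral variety, see also \cite{NT}.

\subsection{Semigroups, tableaux and chord diagrams}

We give three applications. A \textbf{numerical semigroup} is an additive submonoid $\Gamma\subseteq\bZ_{\ge0}$ with finite complement. A \textbf{$\Gamma$-module} is a nonempty set $M\subset\bZ$, bounded below, with $M+\Gamma\subseteq M$. For a positive integer $n\in\Gamma$, an \textbf{$n$-flag} is a chain of $\Gamma$-modules
\[
M_0\supset M_1\supset\cdots\supset M_n=M_0+n
\]
in which each step removes one element. We write $f^{\lambda/\kappa}$ for the number of standard Young tableaux of skew shape $\lambda/\kappa$.

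\begin{cor}\label{cor: applications}~
\begin{enumerate}[(a)]
\item Let $A\subseteq B$ be $\Gamma$-modules and let $n\in\Gamma$, $n\ge 2$. The numbers of $n$-flags with $A\subseteq M_0\subseteq B$ and $|B\setminus M_0|=d$ form a log-concave sequence of rank $n$.
\item Let $k,\ell$ be positive integers with $k\ell\ge 2$, and let $\alpha\subseteq\beta$ be partitions with at most $\ell$ parts. The sums
\[
\sum_{\alpha\subseteq\kappa\subseteq\beta,\ |\kappa|=d} f^{(\kappa+(k^\ell))/\kappa}
\]
form a log-concave sequence of rank $k\ell$.
\item For $n\ge 2$, the numbers of perfect matchings of $\{1,\ldots,2n\}$ with $d$ crossings form a log-concave sequence of rank $n$.
\end{enumerate}
\end{cor}

When $\Gamma$ is generated by coprime $m$ and $n$, $A=\Gamma$ and $B=\bZ_{\ge0}$, the flags in (a) are a model for rational parking functions, which index the cells of a homogeneous affine Springer fiber \cite{Hikita,GMV}. When $k=1$, the sum in (b) counts the vectors with coordinate sum $d$ whose decreasing rearrangement lies between $\alpha$ and $\beta$. These again include parking functions. Log-concavity for classical parking functions follows from Huh's theorem on $h$-vectors \cite{Huh}, and an elementary proof allowing two-sided bounds is given in \cite{Parking}. We claim no novelty for these parking function cases.

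\subsection{Organization of the paper}

Section \ref{sec: background} collects the facts that we need about mixed volumes, B-splines and alcoves. In Section \ref{sec: slices} we establish the quadratic relation and prove Theorem \ref{thm: polytopes}. In Section \ref{sec: alcoves} we specialize to alcoved polytopes and obtain Theorems \ref{thm: alcoves} and \ref{thm: main}. Corollary \ref{cor: applications} is proved in Section \ref{sec: applications}.

\subsection{Future directions}

For a finite poset with $N_d>0$, equality holds in \eqref{eq: Stanley} exactly when every linear extension with $w(x)=d$ has elements incomparable to $x$ in positions $d-1$ and $d+1$ \cite{SvH}. Example \ref{ex: flat} shows that affine posets have further equality cases.

\begin{problem}
Describe in terms of the order $\prec$ when $N_{d-1}=N_d=N_{d+1}>0$.
\end{problem}

One can also ask for a version in other types. The most direct one is false. On the convex set of signed permutations of $\{\pm1,\pm2\}$ with $w(2)<w(1)$, the values $w(1)=-1,1,2$ occur $1,1,2$ times.

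\section{Notation and Background}\label{sec: background}

\subsection{Log-concave sequences}

Definition \ref{def: rank} is unaffected by shifting a sequence, reversing it, or multiplying it by a positive constant. Expanding the product shows that \eqref{eq: rank r} is equivalent to
\begin{equation}\label{eq: expanded}
rN_d^2\ \ge\ N_d(N_{d-1}+N_{d+1})+(r-2)N_{d-1}N_{d+1}.
\end{equation}
If the support is an interval and $N_d=0$, then $N_{d-1}N_{d+1}=0$ and \eqref{eq: expanded} holds trivially. It is therefore enough to check \eqref{eq: expanded} on the support. The next observation is also made in \cite{GY}.

\begin{lem}\label{lem: numerical}
If $(N_d)$ is log-concave of rank $r\ge 2$, then $N_d^2\ge N_{d-1}N_{d+1}$ for all $d$. For $N_d>0$, equality holds if and only if $N_{d-1}=N_d=N_{d+1}$.
\end{lem}

\begin{proof}
We may assume $N_d>0$. Put $g=\sqrt{N_{d-1}N_{d+1}}$. Since $N_{d-1}+N_{d+1}\ge 2g$, inequality \eqref{eq: expanded} gives $rN_d^2\ge 2N_dg+(r-2)g^2$. The right side is strictly increasing in $g\ge 0$ and equals $rN_d^2$ at $g=N_d$, so $g\le N_d$. If $g=N_d$, then $N_{d-1}+N_{d+1}=2g$, and hence $N_{d-1}=N_{d+1}=g$.
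\end{proof}

\subsection{Mixed volumes}

Our reference is Schneider's book \cite{Schneider}. Polytopes in this subsection are nonempty but may have any dimension. The \textbf{mixed volume} of $m$ polytopes in $\bR^m$ is the symmetric function determined by
\begin{equation}\label{eq: Minkowski}
\vol(c_1K_1+\cdots+c_sK_s)=\sum_{i_1,\ldots,i_m=1}^{s}c_{i_1}\cdots c_{i_m}\MV(K_{i_1},\ldots,K_{i_m}),\qquad c_i\ge 0.
\end{equation}
It is zero if one of the polytopes is a point, and positive if all of them have dimension $m$.

For a unit vector $u$, let $H(K,u)=\max_{p\in K}u\cdot p$ be the support function of $K$, and let $K^u$ be the face on which the maximum is attained. For $m\ge 2$ we have the facet formula \cite[Section 5.1]{Schneider}
\begin{equation}\label{eq: facet}
\MV(K_1,\ldots,K_m)=\frac1m\sum_{u}H(K_1,u)\,\MV_{u^\perp}(K_2^u,\ldots,K_m^u).
\end{equation}
Here $\MV_{u^\perp}$ is the $(m-1)$-dimensional mixed volume of the faces after translation into $u^\perp$. The sum is over all unit vectors, and only finitely many terms are nonzero.

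\begin{thm}[{Alexandrov--Fenchel inequality, \cite[Section 7.3]{Schneider}}]\label{thm: AF}
For $m\ge 2$ and polytopes $K,L,K_3,\ldots,K_m$ in $\bR^m$,
\[
\MV(K,L,K_3,\ldots,K_m)^2\ \ge\ \MV(K,K,K_3,\ldots,K_m)\,\MV(L,L,K_3,\ldots,K_m).
\]
\end{thm}

\subsection{B-splines}

For $m\ge 1$, the \textbf{cardinal B-spline} $B_m$ is the convolution of $m+1$ copies of the indicator function of $[0,1]$. It is continuous, vanishes outside the open interval $(0,m+1)$, and satisfies
\begin{equation}\label{eq: B Laplace}
\int_{\bR}e^{\eps y}B_m(y)\,dy=\left(\frac{e^{\eps}-1}{\eps}\right)^{m+1}.
\end{equation}
Marsden's identity \cite{Marsden}, see also \cite[Chapter IX]{deBoor}, states that for all real $y$ and $z$,
\begin{equation}\label{eq: Marsden}
(y-z)^m=\sum_{d\in\bZ}B_m(y-d)\prod_{i=1}^{m}(d+i-z).
\end{equation}
We will use it in the following form.

\begin{lem}\label{lem: Marsden}
Let $L(s)=\xi+s\eta$, where $\xi,\eta$ lie in a commutative $\bR$-algebra. If $j\in\bZ$ and $j\le y\le j+1$, then
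\[
L(y)^m=\sum_{d=j-m}^{j}B_m(y-d)\prod_{i=1}^{m}L(d+i).
\]
\end{lem}

\begin{proof}
For such $y$, only the terms with $j-m\le d\le j$ contribute to \eqref{eq: Marsden}. If $\xi,\eta$ are real and $\eta\ne0$, substitute $z=-\xi/\eta$ and multiply by $\eta^m$. The result is an identity between polynomials in $\xi$ and $\eta$, so it holds in every commutative $\bR$-algebra.
\end{proof}

\subsection{Alcoved polytopes}

An alcove in $\bR^r$ is specified by the integer parts of the coordinates and the relative order of their fractional parts. The alcoves are thus the simplices
\begin{equation}\label{eq: alcove}
z+\{u\in\bR^r: 0<u_{\sigma(1)}<\cdots<u_{\sigma(r)}<1\},\qquad z\in\bZ^r,\ \sigma\in S_r,
\end{equation}
and the alcove \eqref{eq: alcove} has level $z_1+\cdots+z_r$.

An alcoved polytope is a bounded set with nonempty interior defined by inequalities of the forms $y_i\le c$, $y_i\ge c$ and $y_i-y_j\le c$ with $c\in\bZ$. We allow infinitely many inequalities, since only the strongest bound on each linear form matters. Such a polytope is the union of the closures of the alcoves that it contains. If a system of these inequalities defines a set with empty interior, then that set contains no alcove, and all our counting statements about it are trivial.

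\subsection{Affine permutations}

We recall the standard correspondence between alcoves and affine permutations, with an explicit formula for it. Any $y\in\bR^n$ will be extended to a sequence $(y_i)_{i\in\bZ}$ by the rule
\begin{equation}\label{eq: periodic}
y_{i+n}=y_i+1.
\end{equation}
We call $y$ \textbf{generic} if the terms of this sequence are distinct.

\begin{lem}\label{lem: permutation of y}
If $y$ is generic, there is a unique $w_y\in\aS_n$ such that $w_y(i)<w_y(j)$ exactly when $y_i<y_j$. It is given by
\begin{equation}\label{eq: w formula}
w_y(i)=1+\sum_{j=1}^{n}\lceil y_i-y_j\rceil.
\end{equation}
\end{lem}

\begin{proof}
Define $w_y$ by \eqref{eq: w formula}. The set $Y=\{y_i:i\in\bZ\}$ is discrete and unbounded in both directions. For real $s<s'$ we have
\[
\sum_{j=1}^{n}\bigl(\lceil s'-y_j\rceil-\lceil s-y_j\rceil\bigr)=|Y\cap[s,s')|.
\]
So the right side of \eqref{eq: w formula} increases by one from each point of $Y$ to the next. This shows that $w_y$ is a bijection inducing the required order.

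The relation $w_y(i+n)=w_y(i)+n$ follows from \eqref{eq: periodic}. Since $\lceil c\rceil+\lceil -c\rceil=1$ for $c\notin\bZ$, we also get $\sum_{i=1}^n w_y(i)=n+\binom n2=\binom{n+1}{2}$. Finally, two bijections $\bZ\to\bZ$ inducing the same order differ by a constant, and the normalization forces this constant to be zero.
\end{proof}

\section{Slices of polytopes}\label{sec: slices}

Throughout this section $h$ is admissible for $P\subset\bR^r$, $h(P)=[a,b]$, and $m=r-1\ge 1$. We write $\bR^r=\bR^m\times\bR$ with $h$ the last coordinate, so that
\[
P_y=\{p\in\bR^m:(p,y)\in P\},\qquad a\le y\le b.
\]
By admissibility, a face of $P$ on which $h$ is constant must be a vertex. In particular, $P_a$ and $P_b$ are points. For $y\notin[a,b]$ we define $P_y$ to be a point as well. With this convention,
\begin{equation}\label{eq: Vd all}
V_d=\MV(P_{d+1},\ldots,P_{d+m})\qquad\text{for all } d\in\bZ.
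\end{equation}

\subsection{A quadratic relation}

\begin{lem}\label{lem: support functions}
Let $j$ be an integer.
\begin{enumerate}[(a)]
\item If $a\le j<b$ and $j\le y\le j+1$, then $P_y=(j+1-y)P_j+(y-j)P_{j+1}$.
\item If $a<j<b$ and $u\in\bR^m$ is a unit vector such that $P_j^u$ is not a point, then
\[
H(P_{j-1},u)-2H(P_j,u)+H(P_{j+1},u)=0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix a unit vector $u$, and let $R\subset\bR^2$ be the image of $P$ under $(p,y)\mapsto(y,u\cdot p)$. The upper boundary of the polygon $R$ is the graph of the function $g(y)=H(P_y,u)$ on $[a,b]$. Every vertex of $R$ is the image of a vertex of $P$, so its first coordinate is an integer. Hence $g$ is affine between consecutive integers. This holds for all $u$, so the two sides in (a) have the same support function.

For (b), suppose that $g(j-1)-2g(j)+g(j+1)\ne0$. Then $(j,g(j))$ is a vertex of $R$, and its preimage in $P$ is a face of $P$. This preimage is $P_j^u\times\{j\}$. Since $h$ is constant on it, it is a single point, contrary to the assumption.
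\end{proof}

\begin{prop}\label{prop: relation}
Let $m\ge 2$. For every $j\in\bZ$ and every list $\mathbf{K}=(K_3,\ldots,K_m)$ of polytopes in $\bR^m$,
\[
\MV(P_{j-1},P_j,\mathbf{K})-2\,\MV(P_{j},P_j,\mathbf{K})+\MV(P_{j+1},P_j,\mathbf{K})=0.
\]
\end{prop}

\begin{proof}
If $j\le a$ or $j\ge b$, then $P_j$ is a point and all three terms vanish. Suppose $a<j<b$. By \eqref{eq: facet}, the left side equals
\[
\frac1m\sum_u\bigl(H(P_{j-1},u)-2H(P_j,u)+H(P_{j+1},u)\bigr)\,\MV_{u^\perp}(P_j^u,K_3^u,\ldots,K_m^u).
\]
If $P_j^u$ is a point, the second factor is zero. Otherwise the first factor is zero by Lemma \ref{lem: support functions}(b).
\end{proof}

We now restate this algebraically. Let $x_j$, $j\in\bZ$, be commuting variables. Define a linear functional on homogeneous polynomials of degree $m$ by
\[
\langle x_{j_1}\cdots x_{j_m}\rangle=\MV(P_{j_1},\ldots,P_{j_m}).
\]
Put $D_j=x_{j-1}-2x_j+x_{j+1}$, and write $\equiv$ for congruence modulo the ideal generated by all the products $x_jD_j$.

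\begin{cor}\label{cor: ideal}
If $F\equiv G$ are homogeneous of degree $m$, then $\langle F\rangle=\langle G\rangle$.
\end{cor}

\begin{proof}
For $m=1$ the ideal has no nonzero elements of degree $m$. For $m\ge 2$, its degree $m$ part is spanned by the products of the $x_jD_j$ with monomials, and Proposition \ref{prop: relation} applies.
\end{proof}

\subsection{The volume of a slice}

Curry and Schoenberg \cite{CS} observed that the slice volumes of a simplex form a B-spline. We expand the slice volumes of $P$ in translates of $B_m$. The method is the polar form, or blossoming, description of B-spline coefficients \cite{Ramshaw}. For $j\in\bZ$ and real $s$, set
\[
L_j(s)=x_j+(s-j)(x_{j+1}-x_j).
\]
Then
\begin{equation}\label{eq: L identities}
L_j(j)=x_j,\qquad L_j(j+1)=x_{j+1},\qquad L_j(s)-L_{j-1}(s)=(s-j)D_j.
\end{equation}

\begin{lem}\label{lem: window}
If $d\le j\le d+m$, then $\displaystyle\prod_{k=d+1}^{d+m}L_j(k)\equiv\prod_{k=d+1}^{d+m}x_k$.
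\end{lem}

\begin{proof}
By \eqref{eq: L identities}, the factors with $k=j$ and $k=j+1$ already equal $x_k$, when they are present. We replace the other factors one at a time, moving away from $j$.

First take the indices $k\ge j+2$ in increasing order. When we reach $k$, the product contains $x_{j+1}\cdots x_{k-1}$. By \eqref{eq: L identities}, the difference $x_k-L_j(k)=L_{k-1}(k)-L_j(k)$ is a linear combination of $D_{j+1},\ldots,D_{k-1}$. So we may replace $L_j(k)$ by $x_k$.

Next take the indices $k\le j-1$ in decreasing order. When we reach $k$, the product contains $x_{k+1}\cdots x_j$. The difference $L_j(k)-x_k=L_j(k)-L_k(k)$ is a linear combination of $D_{k+1},\ldots,D_j$, so again we may replace $L_j(k)$ by $x_k$.
\end{proof}

\begin{prop}\label{prop: spline}
For all real $y$ we have $\displaystyle\vol(P_y)=\sum_{d\in\bZ}V_d\,B_m(y-d)$.
\end{prop}

\begin{proof}
Choose $j\in\bZ$ with $j\le y\le j+1$. We have $\vol(P_y)=\langle L_j(y)^m\rangle$. Indeed, for $a\le j<b$ this follows from Lemma \ref{lem: support functions}(a) and \eqref{eq: Minkowski}. For other $j$ both sides vanish, because $P_y$, $P_j$ and $P_{j+1}$ are points. Lemmas \ref{lem: Marsden} and \ref{lem: window} give
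\[
L_j(y)^m=\sum_{d=j-m}^{j}B_m(y-d)\prod_{i=1}^{m}L_j(d+i)\equiv\sum_{d=j-m}^{j}B_m(y-d)\,x_{d+1}\cdots x_{d+m}.
\]
Now apply Corollary \ref{cor: ideal} and \eqref{eq: Vd all}, and recall that $B_m(y-d)=0$ for the remaining values of $d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: polytopes}}

It remains to evaluate the two mixed volumes on the smaller side of the Alexandrov--Fenchel inequality.

\begin{lem}\label{lem: repeated}
Let $m\ge 2$ and $d\in\bZ$, and set $X=x_{d+2}\cdots x_{d+m-1}$, so that $X=1$ when $m=2$. Then
\[
m\,\langle x_{d+1}^2X\rangle=V_d+(m-1)V_{d-1},\qquad m\,\langle x_{d+m}^2X\rangle=V_d+(m-1)V_{d+1}.
\]
\end{lem}

\begin{proof}
The linear form $(m-1)x_d-m\,x_{d+1}+x_{d+m}$ vanishes whenever $x_d,\ldots,x_{d+m}$ is an arithmetic progression. It is therefore a linear combination of $D_{d+1},\ldots,D_{d+m-1}$. Multiplying it by $x_{d+1}X=x_{d+1}\cdots x_{d+m-1}$ gives
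\[
m\,x_{d+1}^2X\equiv x_{d+1}\cdots x_{d+m}+(m-1)\,x_d\cdots x_{d+m-1}.
\]
Likewise, $x_{d+1}-m\,x_{d+m}+(m-1)x_{d+m+1}$ is a linear combination of $D_{d+2},\ldots,D_{d+m}$. Multiplying it by $x_{d+m}X$ gives
\[
m\,x_{d+m}^2X\equiv x_{d+1}\cdots x_{d+m}+(m-1)\,x_{d+2}\cdots x_{d+m+1}.
\]
Both formulas now follow from Corollary \ref{cor: ideal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: polytopes}]
By Fubini's theorem, the left side of \eqref{eq: Laplace} is $\int_\bR e^{\eps y}\vol(P_y)\,dy$. Part (a) follows from Proposition \ref{prop: spline} and \eqref{eq: B Laplace}.

For (b), let $a\le d\le b-r$. Then $a<d+1\le d+m<b$, so the slices $P_{d+1},\ldots,P_{d+m}$ have dimension $m$, and $V_d>0$. Thus the support of $(V_d)$ is an interval, and we need to verify \eqref{eq: expanded} for these $d$.

\textbf{Case 1.} Suppose $m=1$. Then $V_{d-1},V_d,V_{d+1}$ are the lengths of the slices of a convex polygon at the heights $d,d+1,d+2\in[a,b]$. Hence $2V_d\ge V_{d-1}+V_{d+1}$, which gives \eqref{eq: expanded} for $r=2$.

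\textbf{Case 2.} Suppose $m\ge 2$, and let $X$ be as in Lemma \ref{lem: repeated}. We have $V_d=\langle x_{d+1}x_{d+m}X\rangle$, so Theorem \ref{thm: AF} gives $V_d^2\ge\langle x_{d+1}^2X\rangle\langle x_{d+m}^2X\rangle$. By Lemma \ref{lem: repeated},
\[
m^2V_d^2\ \ge\ \bigl(V_d+(m-1)V_{d-1}\bigr)\bigl(V_d+(m-1)V_{d+1}\bigr).
\]
Subtracting $V_d^2$ and dividing by $m-1$, we obtain
\[
(m+1)V_d^2\ \ge\ V_d(V_{d-1}+V_{d+1})+(m-1)V_{d-1}V_{d+1}.
\]
This is \eqref{eq: expanded} with $r=m+1$.
\end{proof}

\begin{rmk}
The condition on edges is needed for (a). If $P$ is the unit square and $h$ is one of the coordinates, the integral equals $(e^\eps-1)/\eps$, which is not of the form \eqref{eq: Laplace} with $r=2$.
\end{rmk}

\section{Alcoves and linear extensions}\label{sec: alcoves}

\subsection{Proof of Theorem \ref{thm: alcoves}}

In this subsection $P\subset\bR^r$ is an alcoved polytope and
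\[
h(y)=y_1+\cdots+y_r.
\]

\begin{lem}\label{lem: admissible}
The function $h$ is admissible for $P$.
\end{lem}

\begin{proof}
Since $P$ is a union of closed alcoves, each vertex of $P$ is a vertex of an alcove. By \eqref{eq: alcove} it lies in $\bZ^r$.

The direction of an edge of $P$ is a line cut out by equations of the forms $y_i=0$ and $y_i=y_j$. The solution space of such a system is spanned by indicator vectors of disjoint nonempty subsets of $\{1,\ldots,r\}$. So the edge is parallel to the indicator vector of a single nonempty set $S$, on which $h$ takes the value $|S|\neq0$.
\end{proof}

\begin{prop}\label{prop: alcoves are mixed volumes}
For all $d\in\bZ$ we have $N_d(P)=r!\,V_d$.
\end{prop}

\begin{proof}
Permuting the coordinates preserves $h$ and acts transitively on the $r!$ alcoves in $[0,1]^r$. The integral of $e^{\eps h}$ over each of them is therefore $1/r!$ times the integral over the cube. By \eqref{eq: alcove}, an alcove of level $d$ is a translate of one of these by a vector $z$ with $h(z)=d$. Summing over the alcoves in $P$, we get
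\[
\int_Pe^{\eps h(y)}\,dy=\frac1{r!}\left(\frac{e^{\eps}-1}{\eps}\right)^{r}\sum_dN_d(P)\,e^{\eps d}.
\]
By Lemma \ref{lem: admissible} we may compare this with \eqref{eq: Laplace}. The result follows because the functions $e^{\eps d}$ are linearly independent.
\end{proof}

Theorem \ref{thm: alcoves} follows from Proposition \ref{prop: alcoves are mixed volumes} and Theorem \ref{thm: polytopes}(b).

\subsection{Proof of Theorem \ref{thm: main}}

Replacing $x$ by $x+n$ only shifts the sequence $(N_d)$, so we assume $1\le x\le n$. We identify $\bR^{n-1}$ with the hyperplane $y_x=0$ in $\bR^n$ and keep the convention \eqref{eq: periodic}. A point of this hyperplane is generic exactly when it lies in an alcove of $\bR^{n-1}$. Define
\[
\cO(\prec)=\{y\in\bR^n: y_x=0,\ y_i\le y_j\text{ whenever } i\prec j\}.
\]
By \eqref{eq: periodic}, each of these inequalities bounds a difference of two coordinates by an integer, or holds identically. The third condition in the definition of an affine poset bounds each $y_i-y_x$ from above and below. Hence $\cO(\prec)$ is an alcoved polytope in $\bR^{n-1}$ as soon as its interior is nonempty.

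\begin{lem}\label{lem: bijection}
The map $y\mapsto w_y$ induces a bijection between the alcoves in $\cO(\prec)$ and $\cL(\prec)$. An alcove of level $e$ corresponds to a linear extension with $w(x)=1-e$.
\end{lem}

\begin{proof}
Two generic points lie in the same alcove if and only if they satisfy the same inequalities $y_i<y_j$ for $i,j\in\bZ$. By Lemma \ref{lem: permutation of y}, this happens if and only if they give the same $w_y$. Every $w\in\aS_n$ arises, from the point $y_i=(w(i)-w(x))/n$. So we have a bijection between all alcoves and $\aS_n$. The alcove of $y$ lies in $\cO(\prec)$ exactly when $w_y(i)<w_y(j)$ for all $i\prec j$. Finally, \eqref{eq: w formula} with $y_x=0$ reads
\[
w_y(x)=1+\sum_{j=1}^{n}\lceil -y_j\rceil=1-\sum_{j=1}^{n}\lfloor y_j\rfloor.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We may assume that $\cL(\prec)$ is nonempty. By Lemma \ref{lem: bijection}, $\cO(\prec)$ is then an alcoved polytope of dimension $n-1\ge 2$, and $N_d=N_{1-d}(\cO(\prec))$. Part (a) follows from Theorem \ref{thm: alcoves}, and part (b) follows from (a) and Lemma \ref{lem: numerical}.
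\end{proof}

\begin{example}
Let $n=x=3$, and let $\prec$ be generated by $i\prec i+3$ and $i\prec i+4$. Then $\cO(\prec)$ is the triangle
\[
y_1\le y_2+1,\qquad y_2\le 1,\qquad y_1\ge-2,
\]
with vertices $(-2,-3)$, $(-2,1)$ and $(2,1)$. Its slices at the heights $-4,\ldots,2$ have lattice lengths $\frac12,1,\frac32,2,\frac32,1,\frac12$. So there are $16$ linear extensions, and $w(3)$ takes the values $6,5,\ldots,0$ with multiplicities $1,2,3,4,3,2,1$.
\end{example}

\begin{example}\label{ex: flat}
Let $n=x=3$, and let $\prec$ be the affine poset generated by $3\prec1\prec6$ and $3\prec2\prec12$. Then $\cO(\prec)=[0,1]\times[0,3]$, and the nonzero terms of $(N_d)$ are $2,2,2$. In every linear extension, one of the two neighbors of $3$ is congruent to $1$ modulo $3$, and is therefore comparable to $3$. Thus equality holds at the middle term although the criterion for finite posets fails.
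\end{example}

\section{Applications}\label{sec: applications}

\subsection{Flags of modules}

\begin{proof}[Proof of Corollary \ref{cor: applications}(a)]
Let $y$ lie in an alcove of $\bR^n$, and extend it by \eqref{eq: periodic}. Put $M_0=\{i\in\bZ:y_i>0\}$, and obtain $M_k$ from $M_0$ by removing the $k$ indices with the smallest values of $y_i$. Exactly $n$ of these values lie in $(0,1)$, so $M_n=M_0+n$.

The set $M_0$ records the integer parts of $y_1,\ldots,y_n$, and the order of removal records the order of their fractional parts. By \eqref{eq: alcove}, the alcoves of $\bR^n$ thus correspond bijectively to the chains $M_0\supset\cdots\supset M_n=M_0+n$ with steps of size one in which $M_0$ is bounded below and meets every residue class modulo $n$. Every $n$-flag is such a chain.

The sets $\{i:y_i>c\}$ for real $c$ are exactly the translates of the $M_k$ by multiples of $n$. So all $M_k$ are $\Gamma$-modules if and only if $y_i\le y_{i+g}$ for all $i\in\bZ$ and $g\in\Gamma$. It follows that the $n$-flags with $A\subseteq M_0\subseteq B$ correspond to the alcoves in the set
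\[
y_i\le y_{i+g}\quad(i\in\bZ,\ g\in\Gamma),\qquad y_i\ge0\quad(i\in A),\qquad y_i\le0\quad(i\notin B).
\]
This set is bounded, since both $A$ and $\bZ\setminus B$ meet every residue class. Raising one integer part $\lfloor y_i\rfloor$, $1\le i\le n$, by one adds exactly one element to $M_0$. Hence $|B\setminus M_0|$ is a constant minus the level, and Theorem \ref{thm: alcoves} applies with $r=n$.
\end{proof}

\begin{example}
Let $\Gamma=\{0,3,4,5,\ldots\}$, $n=3$, $A=\Gamma$ and $B=\bZ_{\ge0}$. The possible sets $B\setminus M_0$ are $\emptyset$, $\{1\}$, $\{2\}$ and $\{1,2\}$. They occur for $6$, $3$, $2$ and $2$ flags, respectively, so the sequence is $6,5,2$.
\end{example}

\subsection{Skew tableaux}

\begin{proof}[Proof of Corollary \ref{cor: applications}(b)]
Consider real arrays $(y_{i,j})$ with $1\le i\le\ell$ and $j\in\bZ$ such that $y_{i,j+k}=y_{i,j}+1$. We identify them with points of $\bR^{k\ell}$ by using the entries with $1\le j\le k$. Let $P$ be the bounded set defined by
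\[
y_{i,j}\le y_{i,j+1},\qquad y_{i,j}\le y_{i+1,j},\qquad y_{i,\alpha_i}\le0\le y_{i,\beta_i+1}.
\]
For $y$ in an alcove of $P$, put $\kappa_i=\max\{j:y_{i,j}<0\}$. Then $\kappa$ is a partition and $\alpha\subseteq\kappa\subseteq\beta$. The entries in $(0,1)$ occupy the cells $\kappa_i<j\le\kappa_i+k$, and their relative order is a standard tableau $T$ of shape $(\kappa+(k^\ell))/\kappa$. By periodicity,
\begin{equation}\label{eq: floors}
\lfloor y_{i,j}\rfloor=\left\lfloor\frac{j-1-\kappa_i}{k}\right\rfloor.
\end{equation}

Conversely, a pair $(\kappa,T)$ determines a unique alcove, with integer parts given by \eqref{eq: floors} and fractional parts ordered by $T$. The right side of \eqref{eq: floors} weakly increases along rows and columns. If it takes the same value on two adjacent cells, they are a translate of two adjacent cells of $T$, so their entries are in the correct order. Hence this alcove lies in $P$.

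Summing \eqref{eq: floors} over $1\le j\le k$ gives $-\kappa_i$, so the level of the alcove is $-|\kappa|$. Theorem \ref{thm: alcoves} with $r=k\ell$ completes the proof.
\end{proof}

\begin{example}
Take $k=\ell=2$, $\alpha=\emptyset$ and $\beta=(2,2)$. The numbers of partitions $\kappa$ of each size are $1,1,2,1,1$, which is not log-concave. After weighting by tableaux the sequence becomes $2,5,8,5,2$.
\end{example}

\subsection{Chord diagrams}

The last application uses Theorem \ref{thm: polytopes} directly. A \textbf{crossing} of a perfect matching is a pair of blocks $\{i,k\},\{j,l\}$ with $i<j<k<l$. Let $T_n(q)$ be the generating function of the perfect matchings of $\{1,\ldots,2n\}$ by crossings. The formula of Touchard and Riordan \cite{Touchard,Riordan} states that
\begin{equation}\label{eq: TR}
(1-q)^nT_n(q)=\sum_{k=0}^{n}(-1)^k\frac{(2k+1)\,(2n)!}{(n-k)!\,(n+k+1)!}\,q^{\binom{k+1}{2}}.
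\end{equation}

\begin{proof}[Proof of Corollary \ref{cor: applications}(c)]
Let $P\subset\bR^n$ be the simplex with vertices $0,e_1,\ldots,e_n$. Put $c_k=\binom{k+1}{2}$, and define $h$ by $h(e_k)=c_k$. The integers $c_0,\ldots,c_n$ are distinct, so $h$ is admissible. The Hermite--Genocchi formula for divided differences gives
\[
\int_Pe^{\eps h(p)}\,dp=\eps^{-n}\sum_{k=0}^{n}\frac{e^{\eps c_k}}{\prod_{j\ne k}(c_k-c_j)}.
\]
Since $c_k-c_j=(k-j)(k+j+1)/2$, we have
\[
\prod_{j\ne k}(c_k-c_j)=(-1)^{n-k}\,\frac{(n-k)!\,(n+k+1)!}{2^n(2k+1)}.
\]
Substituting this and using \eqref{eq: TR}, we find
\[
\int_Pe^{\eps h(p)}\,dp=\frac{2^n}{(2n)!}\left(\frac{e^{\eps}-1}{\eps}\right)^{n}T_n(e^{\eps}).
\]
By Theorem \ref{thm: polytopes}(a), the coefficients of $T_n$ are the numbers $V_d$ multiplied by $(2n)!/2^n$. By part (b) of that theorem, they are log-concave of rank $n$.
\end{proof}

\end{document}
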